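\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{BiLipschitz decomposition of Lipschitz maps on graded groups}
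\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graded nilpotent Lie group. We show that Lipschitz maps from subsets of $G$ to Carnot groups always split into a controlled number of biLipschitz pieces, up to a set whose image has small Hausdorff content, if and only if the ideal generated by the first layer of $G$ contains its centralizer. This extends a theorem of Li \cite{li}, in which $G$ is a Carnot group and the map is defined on a ball. When the condition fails, we construct a Lipschitz map with image of positive measure and no biLipschitz piece. We also prove a decomposition theorem for maps from a vertical hyperplane of any Carnot group into that group, and show that it fails in codimension two.
\end{abstract}

\maketitle

\section{Introduction}
By a graded group we mean a simply connected Lie group whose Lie algebra has a grading $\g = \g_1 \oplus \dots \oplus \g_s$, equipped with a homogeneous metric. The first layer need not generate $\g$. These groups are exactly the homogeneous subgroups of Carnot groups. Our main result is the following, where $\Hd^N_\infty$ is Hausdorff content.

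\begin{theorem} \label{t:main}
Let $G$ be a graded group of Hausdorff dimension $N > 0$, and let $\fk$ be the ideal of $\g$ generated by $\g_1$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every $X \in \g$ with $[X,\fk] = 0$ belongs to $\fk$.
\item For every Carnot group $H$ there is $c = c(G,H)$, and for every $\delta > 0$ there is $M = M(G,H,\delta)$, such that the following holds. If $E$ is any subset of a ball of radius $R$ in $G$ and $f : E \to H$ is 1-Lipschitz, then there are relatively closed sets $F_1,\dots,F_M \subseteq E$ with
\begin{align*}
  \Hd^N_\infty\Big( f\Big( E \setminus \bigcup_{i=1}^M F_i \Big) \Big) < c\delta R^N
\end{align*}
and $d(f(x),f(y)) \geq \delta\, d(x,y)$ whenever $x$ and $y$ lie in the same $F_i$.
\item Every Lipschitz map from a ball of $G$ to a Carnot group whose image has positive $\Hd^N$-measure is biLipschitz on a set of positive measure.
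\end{enumerate}
\end{theorem}

If $G$ is a Carnot group then $\fk = \g$, so (a) holds. In this case, and with $E$ a ball, statement (b) is the main theorem of Li \cite{li}. Condition (a) also holds for many groups that are not Carnot, on which Lipschitz functions can be nowhere differentiable; see Section \ref{s:examples}. Note also that Lipschitz maps between Carnot groups need not extend, so the statement for subsets does not formally follow from the one for balls.

When (a) fails, the decomposition can still hold for particular targets. A \emph{vertical hyperplane} of a Carnot group $H$ is a subgroup $\exp(V \oplus [\h,\h])$, where $V$ is a hyperplane of $\h_1$. In the first Heisenberg group $\H$ it is the parabolic plane, which violates (a).

\begin{theorem} \label{t:hyper}
Let $H$ be a Carnot group. Let $G$ be a vertical hyperplane of $H$, or any graded group whose layers have the same dimensions as those of a vertical hyperplane, and let $N > 0$ be its Hausdorff dimension. For every $\eta > 0$ there are $\delta > 0$ and $M$ such that the following holds. If $E$ is a subset of a ball of radius $R$ in $G$ and $f : E \to H$ is 1-Lipschitz, then there are relatively closed sets $F_1,\dots,F_M \subseteq E$ with $\Hd^N_\infty(f(E \setminus \bigcup_i F_i)) < \eta R^N$ and $d(f(x),f(y)) \geq \delta\, d(x,y)$ whenever $x$ and $y$ lie in the same $F_i$.
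\end{theorem}

This is false for subgroups of codimension two, already for the center of $\H$ (Proposition \ref{p:curve}).

Decomposition theorems of this kind go back to G. David \cite{david} and Jones \cite{jones} in Euclidean spaces. Schul \cite{schul} allowed arbitrary metric targets. Meyerson \cite{meyerson} treated maps between Carnot groups under a discretizability assumption, which Li \cite{li} removed. For nonabelian domains the target cannot be arbitrary: Le Donne, Li and Rajala \cite{llr} added shortcuts to $\H$ and obtained a Lipschitz map onto an Ahlfors 4-regular space with no biLipschitz piece. G.C. David \cite{david-gc} proved a decomposition theorem for maps between metric manifolds with equal topological and Hausdorff dimensions; we use it in the proof of Theorem \ref{t:hyper}. G.C. David and Kinneberg \cite{dk} studied domains with a Poincar\'e inequality. A graded group that is not Carnot has no such inequality, as it is not connected by rectifiable curves.

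Graded groups arise as domains in the theory of rectifiability. Following Pauls \cite{pauls}, Cole and Pauls \cite{cp} call a set rectifiable if it is covered, up to a null set, by countably many Lipschitz images of subsets of a homogeneous subgroup. Some results on this notion are proved only for biLipschitz images; see \cite{ald,orponen}. Our theorems show that Lipschitz and biLipschitz maps define the same class of rectifiable sets for every model group satisfying (a), and for vertical hyperplanes in every Carnot group.

The positive results follow the scheme of \cite{jones,li}: outside a Carleson family of locations and scales, $f$ either has small image or separates distant points, and a coding argument then produces the pieces. The difficulty is that $f$ need not be close to a homomorphism at any scale. We only know that it is usually close to a map that is affine on horizontal lines. We show in Section \ref{s:straight} that such a map is equivariant under the whole \emph{normal} subgroup generated by these lines. Hence it remembers how $G$ acts on $\fk$, and (a) makes it injective unless its image is null. (Related rigidity along cosets, for biLipschitz self-maps, is studied in \cite{dfx}.) For Theorem \ref{t:hyper} we replace (a) by a degree argument in the spirit of \cite{david,david-gc}, applied to vertical projections of $f$. Horizontal lines and vertical projections were used for biLipschitz images of the parabolic plane by Orponen \cite{orponen}. When (a) fails, we realize shortcuts like those of \cite{llr} inside a Carnot group. The construction combines the coloring method of Assouad \cite{assouad} with jet spaces, whose flexibility as targets is known from the work of Wenger and Young \cite{wy}.

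\section{Preliminaries and notation}
Let $G$ be a graded group, so that $[\g_t,\g_u] \subseteq \g_{t+u}$. Some layers may be zero. We write $0$ for the identity and $\xi_t$ for the $\g_t$-component of $\xi \in \g$, and we fix an inner product that makes the layers orthogonal. The dilation $\delta_\lambda$ is the automorphism acting on $\g_t$ by $\lambda^t$. A homogeneous metric is a left-invariant metric with $d(\delta_\lambda x,\delta_\lambda y) = \lambda d(x,y)$. Such metrics exist \cite{hs}, and $\|x\| := d(0,x)$ is comparable to $\max_t |(\log x)_t|^{1/t}$. A map between graded groups is called polynomial if it is polynomial in exponential coordinates. The group law is polynomial.

The Hausdorff dimension of $G$ is $N = \sum_t t \dim \g_t$, and $|S| := \Hd^N(S)$ is a bi-invariant Haar measure. The content $\Hd^N_\infty(S)$ is the infimum of $\sum_i (\operatorname{diam} U_i)^N$ over all countable open covers of $S$. It is at most $\Hd^N(S)$ and has the same null sets. Balls $B(x,r)$ are closed, and $S(r)$ is the closed $r$-neighborhood of $S$. Considering a maximal $3r$-separated subset of $S$ gives
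\begin{align}
  |S(\lambda r)| \leq C\lambda^N |S(r)|, \qquad \lambda \geq 1. \label{e:doubling}
\end{align}
Unless we say otherwise, $C$ denotes a constant that depends only on the groups involved and may change from line to line.

A homomorphism is graded if it commutes with dilations. We use the same letter for it and for its differential. Graded homomorphisms are Lipschitz, and injective ones are biLipschitz embeddings. For a graded group $H$, we let $\pi : H \to \h_1$ be the homomorphism $\pi(y) = (\log y)_1$.

Throughout, $K = \exp \fk$ and $\fc = \{X \in \g : [X,\fk] = 0\}$. Both $\fk$ and $\fc$ are graded ideals, and condition (a) says that $\fc \subseteq \fk$. The quotient $\bar G = G/K$ is a graded group with trivial first layer. We write $\bar x = xK$ and use the metric $d(\bar x,\bar y) = \dist(x,yK)$. The dimensions $N_K$ of $K$ and $\bar N$ of $\bar G$ add up to $N$.

We will need two standard facts.

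\begin{lemma} \label{l:embed}
Every graded group admits an injective graded homomorphism into a Carnot group.
\end{lemma}

\begin{proof}
Put $V_0 = \R$ and $V_t = \g_t \oplus \R$ for $1 \leq t \leq s$. Let $X \in \g_t$ act on $V = \bigoplus_t V_t$ by sending $1 \in V_0$ to $tX$, by $\ad_X$ on $\g$, and by zero on the added lines. This is a faithful representation in which $\g_t$ raises degrees by $t$. Since no $V_t$ is zero, the Lie algebra of all endomorphisms of $V$ that raise degrees is generated by those that raise degrees by one.
\end{proof}

\begin{lemma} \label{l:no-pieces}
Let $f$ be a Lipschitz map from a ball $B \subset G$ to a metric space. Suppose there are $A > 0$ and $\rho_j \to 0$ such that, for each interior point $x$ of $B$ and all large $j$, the ball $B(x,A\rho_j)$ contains two points at distance at least $\rho_j$ with the same image. Then $f$ is not biLipschitz on any set of positive measure.
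\end{lemma}

\begin{proof}
Suppose $f$ is biLipschitz on a set $F$ of positive measure, which we may take closed. Let $x$ be a density point of $F$ interior to $B$. The two given points are within $o(\rho_j)$ of $F$. So $F$ contains points at distance at least $\rho_j/2$ whose images are $o(\rho_j)$ apart, a contradiction.
\end{proof}

\subsection{Examples} \label{s:examples}
Let $\g$ be spanned by $Y \in \g_1$, $U \in \g_2$ and $Z = [Y,U] \in \g_3$. This is a vertical hyperplane of the Engel group. Here $\fk = \fc = \operatorname{span}(Y,Z)$, so (a) holds. However, a Weierstrass function of exponent $1/2$ of the $U$-coordinate is Lipschitz on $G$ and nowhere Pansu differentiable.

More generally, let $\mathfrak{q}$ be any graded Lie algebra with trivial first layer. Let it act on $V = \R \oplus \mathfrak{q}$ as in Lemma \ref{l:embed}, and raise the degrees of $V$ by one. Then $\g = V \rtimes \mathfrak{q}$ has $\fk = \fc = V$. Thus (a) places no restriction on $\bar G$.

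The next example shows that Theorem \ref{t:hyper} does not extend to codimension two. The center of $\H$ is, up to scaling, the line with the metric $|t-t'|^{1/2}$, and it has dimension $N=2$.

\begin{proposition} \label{p:curve}
There is a Lipschitz map $\gamma : ([0,1],|t-t'|^{1/2}) \to \H$ with $\Hd^2(\gamma([0,1])) > 0$ that is not biLipschitz on any set of positive measure.
\end{proposition}

\begin{proof}
Orient the boundaries of the rectangles $[1,2] \times [-1,1]$ and $[2,3] \times [1,2]$ counterclockwise, and those of $[3,4] \times [-1,1]$ and $[2,3] \times [-2,-1]$ clockwise. Their 20 unit edges form a connected directed graph with equal in- and out-degrees. So they can be traversed in one circuit based at $(1,0)$, and this circuit has signed area zero. Consider the path that goes from $(0,0)$ to $(1,0)$, follows the circuit, and continues along the axis to $(5,0)$. Its horizontal lift to $\H$ has vertices $p_0 = 0,p_1,\dots,p_{25} = (5,0,0)$, and $p_1 = p_{21}$.

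Give $\H$ its Carnot-Carath\'eodory metric. Let $S_i$ be the composition of $\delta_{1/5}$, a rotation about the center and a left translation that takes $p_0,p_{25}$ to $p_{i-1},p_i$. By the contraction principle there is a continuous curve $\gamma$ from $p_0$ to $p_{25}$ with $\gamma((i-1+t)/25) = S_i(\gamma(t))$ for $t \in [0,1]$. It maps each 25-adic interval of length $25^{-j}$ to a set of diameter $C5^{-j}$, so it is Lipschitz for the stated metric. The 25 squares whose diagonals are the edges of our path tile the square with diagonal $[0,5] \times \{0\}$. By uniqueness of the attractor of a system of contractions, this square is $\pi(\gamma([0,1]))$. Hence $\Hd^2(\gamma([0,1])) > 0$. Finally, $\gamma(1/25) = \gamma(21/25)$, and this double point is copied into every 25-adic interval. Now apply Lemma \ref{l:no-pieces}.
\end{proof}

\section{Straight maps} \label{s:straight}
Let $G$ and $H$ be graded groups and fix a basis $\cY$ of $\g_1$. We call $g : G \to H$ \emph{straight} if it is 1-Lipschitz, $g(0) = 0$, and $t \mapsto \pi(g(xe^{tY}))$ is affine for all $x \in G$ and $Y \in \cY$. These maps will play the role that homomorphisms play in \cite{li}.

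\begin{proposition} \label{p:equivariant}
If $g$ is straight, there is a graded homomorphism $L : K \to H$ such that
\begin{align*}
  g(xk) = g(x)L(k) \quad \text{and} \quad g(kx) = L(k)g(x), \qquad \forall x \in G,\ k \in K.
\end{align*}
\end{proposition}

\begin{proof}
Write $h(x,a) = g(x)^{-1}g(xa)$, so that $\|h(x,a)\| \leq \|a\|$. The pairs $(a,b)$ such that $h(x,a) = b$ for all $x$ form a closed subgroup of $G \times H$. Intersect its Lie algebra with each $\g_t \oplus \h_t$ and sum over $t$. The result is the graph of a graded homomorphism $L : \fp \to \h$, defined on a graded subalgebra $\fp$ of $\g$. With $P = \exp \fp$, we have $g(xk) = g(x)L(k)$ for all $x \in G$ and $k \in P$. We make two observations.

First, if $n$ normalizes $P$, then $h(xk,n) = L(k)^{-1}h(x,n)L(n^{-1}kn)$ is a bounded polynomial function of $k \in P$. It is therefore constant:
\begin{align}
  h(xk,n) = h(x,n), \qquad \forall k \in P. \label{e:normalizer}
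\end{align}

Second, let $Z \in \g_w$, and suppose that for each $x$ there is $Z_x \in \h_w$ with
\begin{align}
  h(x,e^{tZ}) = e^{tZ_x}, \qquad \forall t \in \R. \label{e:line}
\end{align}
Then $Z \in \fp$. Indeed, the Lipschitz condition at the points $xe^{\lambda^w Z}$ and $e^{\lambda^w Z}$ gives, after dilating by $1/\lambda$,
\begin{align*}
  d\big(\delta_{1/\lambda}(g(x))e^{Z_x},e^{Z_0}\big) \leq d\big(\delta_{1/\lambda}(x)e^Z,e^Z\big).
\end{align*}
Letting $\lambda \to \infty$ shows that $Z_x = Z_0$ for all $x$.

Now let $Y \in \cY$ and $\gamma(t) = h(x,e^{tY})$. As $g$ is straight, there is $Y_x \in \h_1$ such that $\log(\gamma(t)^{-1}\gamma(t+\tau))$ has first component $\tau Y_x$. Its other components are $O(\tau^2)$ as $\tau \to 0$ by the Lipschitz condition. So $\gamma$ is the integral curve of $Y_x$ through $0$, and \eqref{e:line} holds. Thus $\g_1 \subseteq \fp$.

We claim that $\fp$ is an ideal. Suppose its normalizer $\fn$, a graded subalgebra, is not $\g$. Choose $U \in \g_u \setminus \fn$ with $u$ maximal, so that $[U,\g] \subseteq \fn$. Choose $Y$ in a layer of $\fp$ such that $Z := [U,Y] \notin \fp$, and let $\g_w$ be the layer of $Z$. For $\epsilon > 0$ put
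\begin{align*}
  a = e^{\epsilon U}, \qquad Z^\epsilon = \epsilon^{-1}(\Ad_a Y - Y) \in \fn, \qquad k(t) = e^{tY/\epsilon}, \qquad n(t) = e^{tZ^\epsilon}.
\end{align*}
Since $P$ is normal in $\exp \fn$, we have $ak(t)a^{-1} = \exp(tY/\epsilon + tZ^\epsilon) = q(t)n(t)$ for a polynomial curve $q$ in $P$. Fix $x \in G$. The points $xak(t)$ and $xq(t)n(t)$ are at distance $\|a\|$. By \eqref{e:normalizer}, their images are $g(xa)L(k(t))$ and $g(x)L(q(t))h(x,n(t))$. Therefore
\begin{align*}
  d\Big( h(x,n(t)),\ L(q(t))^{-1}\,h(x,a)\,L(k(t)) \Big) \leq \|a\|, \qquad \forall t \in \R.
\end{align*}
The second entry is a polynomial in $t$ whose degree is bounded independently of $\epsilon$. As $\epsilon \to 0$ we have $\|a\| \to 0$ and $Z^\epsilon \to Z$. So $\gamma(t) := h(x,e^{tZ})$ is a pointwise limit of polynomials of bounded degree, and is itself a polynomial. For fixed $\tau$, the polynomial $t \mapsto \gamma(t)^{-1}\gamma(t+\tau) = h(xe^{tZ},e^{\tau Z})$ is bounded, hence equal to $\gamma(\tau)$. Thus $\gamma(t) = e^{tZ_x}$ for some $Z_x \in \h$. The bound $\|\gamma(t)\| \leq |t|^{1/w}\|e^Z\|$, for small and for large $t$, forces $Z_x \in \h_w$. By the second observation $Z \in \fp$, a contradiction.

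It follows that $\fk \subseteq \fp$, which gives the first identity. The second is \eqref{e:normalizer} with $x = 0$, as every element of $G$ normalizes $P$.
\end{proof}

Comparing the two identities gives $L \circ \Ad_x = \Ad_{g(x)} \circ L$ on $\fk$. Let $\xi = \log x$ and $\zeta = \log g(x)$. Taking logarithms of these unipotent maps and separating degrees, we get
\begin{align}
  L[\xi_t,Z] = [\zeta_t,LZ], \qquad \forall Z \in \fk,\ t \geq 1. \label{e:intertwine}
\end{align}

Let $\sigma$ and $\sigma'$ be the largest numbers in $[0,1]$ such that $|LZ| \geq \sigma|Z|$ on $\fk_1$ and $|LZ| \geq \sigma'|Z|$ on $\bigoplus_{t \geq 2} \fk_t$. Set $J(g) = \sigma\sigma'$. This number is positive exactly when $L$ is injective.

\begin{lemma} \label{l:jacobian}
There is $C_1 = C_1(G,H)$ such that every straight map $g$ satisfies
\begin{align}
  \Hd^N_\infty(g(B(0,1))) \leq C_1 J(g). \label{e:content}
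\end{align}
If $\fc \subseteq \fk$, then also
\begin{align}
  J(g)\|x\| \leq C_1\|g(x)\|, \qquad \forall x \in G. \label{e:lower}
\end{align}
\end{lemma}

\begin{proof}
Let $0 < r < 1$. Cover the unit ball of $\bar G$ by at most $Cr^{-\bar N}$ balls $B(\bar x_i,r)$ with $x_i \in B(0,1)$. Each point of $B(0,1)$ is within $r$ of some $x_ik$ with $k \in K \cap B(0,3)$. So $g(B(0,1))$ lies in the $r$-neighborhood of $\bigcup_i g(x_i)\Omega$, where $\Omega = L(K \cap B(0,3))$.

If $L$ is not injective, then $L(K)$ has dimension at most $N_K - 1$, and $\Omega$ is covered by $O(r^{1-N_K})$ balls of radius $r$. Letting $r \to 0$ shows that the content is zero. If $L$ is injective, we use the Euclidean volume on $L\fk$, which is a Haar measure of $L(K)$. The unit ball of $H$ contains a Euclidean ball, so balls of radius $r/2$ in $L(K)$ have volume at least $r^{N_K}/C$. For small $r$, those centered in $\Omega$ lie in $L(K \cap B(0,4))$. This set has volume at most $CJ(g)$, because $L = g|_K$ is 1-Lipschitz and so its singular values are at most $C$. Hence $\Omega$ is covered by $CJ(g)r^{-N_K}$ balls of radius $r$, and \eqref{e:content} follows.

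For \eqref{e:lower} we may assume $J(g) > 0$. Let $\rho = \|g(x)\|$. Since $[\xi_t,\fk]$ has no component in the first layer, \eqref{e:intertwine} shows that the operator $\ad_{\xi_t}|_\fk$ has norm at most $C\rho^t/\sigma'$. The linear map $\xi \mapsto \ad_\xi|_\fk$ has kernel $\fc \subseteq \fk$, so $\xi_t$ is within Euclidean distance $C\rho^t/\sigma'$ of $\fk$. As $\bar G$ has no first layer, we get $\|\bar x\| \leq C\rho/\sqrt{\sigma'}$. Choose $k \in K$ with $d(x,k) = \|\bar x\|$. Then
\begin{align*}
  C^{-1}\sigma\sqrt{\sigma'}\,\|k\| \leq \|L(k)\| = \|g(k)\| \leq \rho + d(x,k) \leq C\rho/\sqrt{\sigma'}.
\end{align*}
Thus $\|x\| \leq \|k\| + d(x,k) \leq C\rho/(\sigma\sigma')$.
\end{proof}

\section{Weak biLipschitzness}
In this section and the next, $E \subseteq B(0,1)$ is a nonempty compact subset of $G$, the map $f : E \to H$ is 1-Lipschitz, and $r_k = 2^{-k}$ for $k \geq 0$. For $x \in E$, we say that $f$ is \emph{$(\eta,\delta)$-good at $(x,k)$} if at least one of the following holds:
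\begin{gather}
  \Hd^N_\infty(f(E \cap B(x,r_k))) \leq \eta r_k^N, \label{e:small-image} \\
  d(f(x),f(y)) \geq \delta\, d(x,y) \quad \text{for all } y \in E \text{ with } r_k < d(x,y) \leq 2r_k. \label{e:weak-bilip}
\end{gather}
We want to show that this happens for all $x$ outside sets $S_k \subseteq E$ that satisfy a packing condition
\begin{align}
  \sum_{k \geq 0} |S_k(r_k)| \leq A \label{e:packing}
\end{align}
with $A$ independent of $E$ and $f$.

By McShane's theorem, $\pi \circ f$ extends to a $C$-Lipschitz map $u : G \to \h_1$ that is constant outside $B(0,2)$. Put $D_{Y,t}(y) = u(ye^{tY}) - 2u(y) + u(ye^{-tY})$. For $0 < \epsilon < 1$, let $S_k^\epsilon$ be the set of $x \in E$ for which some $y \in B(x,r_k/\epsilon)$ satisfies
\begin{enumerate}[(i)]
\item $\dist(y,E) > \epsilon r_k$, or
\item $|D_{Y,t}(y)| > \epsilon r_k$ for some $Y \in \cY$ and $0 < t \leq r_k/\epsilon$.
\end{enumerate}

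\begin{lemma} \label{l:packing}
The sets $S_k^\epsilon$ satisfy \eqref{e:packing} with $A = A(G,H,\epsilon)$.
\end{lemma}

\begin{proof}
Let $U_k$ and $V_k$ be the sets of $y \in E(r_k/\epsilon)$ that satisfy (i) and (ii), respectively. By \eqref{e:doubling}, it is enough to bound $\sum_k |U_k(\epsilon' r_k)|$ and $\sum_k |V_k(\epsilon' r_k)|$ for some $\epsilon' \in (0,\epsilon/2)$ depending on $\epsilon$.

On $U_k(\epsilon' r_k)$ the distance to $E$ lies between $\epsilon r_k/2$ and $2r_k/\epsilon$. So these sets lie in $B(0,3/\epsilon)$ and their overlap is bounded in terms of $\epsilon$. This bounds the first sum.

Suppose $y$, $Y$ and $t$ are as in (ii). If $\epsilon'$ is small, then by scaling and continuity of the group law we have $|D_{Y,t'}(y')| \geq \epsilon r_k/2$ whenever $d(y,y') \leq 2\epsilon' r_k$ and $|t-t'| \leq 2\epsilon' r_k$. Hence
\begin{align*}
  |V_k(\epsilon' r_k)| \leq C(\epsilon) \sum_{Y \in \cY} \int_{\epsilon' r_k}^{2r_k/\epsilon} \int_G |D_{Y,t}(y)|^2 \,dy \,\frac{dt}{t^3}.
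\end{align*}
The intervals of integration have bounded overlap. Plancherel's theorem on each line $ye^{\R Y}$ and Fubini's theorem give
\begin{align*}
  \int_0^\infty \int_G |D_{Y,t}(y)|^2 \,dy \,\frac{dt}{t^3} = C\int_G |Yu|^2 \,dy \leq C,
\end{align*}
which bounds the second sum.
\end{proof}

The \emph{rescaling} of $f$ at $(x,k)$ is the 1-Lipschitz map $y \mapsto \delta_{1/r_k}(f(x)^{-1}f(x\delta_{r_k}y))$, defined on $\delta_{1/r_k}(x^{-1}E)$.

\begin{lemma} \label{l:limit}
Let $\eta > 0$, $\epsilon_n \to 0$ and $\delta^{(n)} \to \delta \geq 0$. Suppose $f_n : E_n \to H$ is not $(\eta,\delta^{(n)})$-good at $(x_n,k_n)$, where $x_n \in E_n$ is outside the set $S_{k_n}^{\epsilon_n}$ associated with $f_n$. Then a subsequence of the rescalings $g_n$ of $f_n$ at $(x_n,k_n)$ converges, uniformly on bounded parts of their domains, to a straight map $g$. Moreover,
\begin{align*}
  \Hd^N_\infty(g(B(0,1))) \geq \eta \qquad \text{and} \qquad \|g(y)\| \leq \delta\|y\| \ \text{ for some $y$ with } 1 \leq \|y\| \leq 2.
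\end{align*}
\end{lemma}

\begin{proof}
Every point of $B(0,1/\epsilon_n)$ is within $\epsilon_n$ of the domain of $g_n$, and $g_n(0) = 0$. The Arzel\`a-Ascoli argument gives a 1-Lipschitz subsequential limit $g$ defined on all of $G$. The rescaled extensions $u$ are uniformly Lipschitz, so they converge to $\pi \circ g$. Since (ii) fails, the second differences of $\pi \circ g$ along each $Y \in \cY$ vanish. Thus $g$ is straight. An open cover of the compact set $g(B(0,1))$ also covers the image of the unit ball under $g_n$ for large $n$, so the failure of \eqref{e:small-image} gives the content bound. The point $y$ is a limit of rescaled points that violate \eqref{e:weak-bilip}.
\end{proof}

\begin{proposition} \label{p:weak-main}
Suppose $\fc \subseteq \fk$, and let $c_1 = 2C_1^2$. For every $\delta > 0$ there is $\epsilon = \epsilon(G,H,\delta) > 0$ such that $f$ is $(c_1\delta,\delta)$-good at $(x,k)$ whenever $x \in E \setminus S_k^\epsilon$.
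\end{proposition}

\begin{proof}
Otherwise Lemma \ref{l:limit} applies with $\eta = c_1\delta$ and $\delta^{(n)} = \delta$. By \eqref{e:lower} the limit map has $J(g) \leq C_1\delta$. Then \eqref{e:content} gives $c_1\delta \leq C_1^2\delta$, which is false.
\end{proof}

\section{Vertical hyperplanes}
Let $G$ and $H$ be as in Theorem \ref{t:hyper}. We prove a substitute for Proposition \ref{p:weak-main}. Straight maps can now fold, so we will have to discard more locations and scales.

\begin{lemma} \label{l:in-hyperplane}
If $g : G \to H$ is straight and $\Hd^N_\infty(g(B(0,1))) > 0$, then $g(G)$ lies in a vertical hyperplane $W$.
\end{lemma}

\begin{proof}
By \eqref{e:content}, $L$ is injective, so $L\g_1$ is a hyperplane of $\h_1$. Suppose $\pi(g(x)) \notin L\g_1$ for some $x$. This vector normalizes $L\fk$ by \eqref{e:intertwine}, so all of $\h_1$ does. Then $L\fk$ is an ideal of $\h$, and $\h/L\fk$ is generated by one vector. Hence $\dim \fk = \dim \h - 1 = \dim \g$. This means $g = L$, contrary to the choice of $x$.
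\end{proof}

We use the following theorem of G.C. David \cite[Theorem 1.1]{david-gc}. Let $X$ and $Y$ be complete, Ahlfors $N$-regular, linearly locally contractible, oriented topological manifolds of the same dimension, and suppose all weak tangents of $Y$ are manifolds of that dimension. Given a Lipschitz map from a unit-scale dyadic cube of $X$ to $Y$, there are finitely many measurable sets on which it is biLipschitz, such that the rest of the cube has image of arbitrarily small $\Hd^N$-measure. The hypotheses hold for $X = G$ and $Y = W$: dilations contract each ball within itself, and all weak tangents of $W$ are isometric to $W$.

\begin{lemma} \label{l:degree}
Let $W$ be a vertical hyperplane and let $g : G \to W$ be Lipschitz.
\begin{enumerate}[(1)]
\item For almost every $y \in W$, each point of $g^{-1}(y)$ is isolated in $g^{-1}(y)$ and has local degree $\pm 1$.
\item Let $U \subset G$ be open and $\lambda > 0$. If $|g(S)| = \lambda|S|$ for all compact $S \subset U$, then $g$ is injective on $U$.
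\end{enumerate}
\end{lemma}

\begin{proof}
By the quoted theorem, for almost every $y$, each $x \in g^{-1}(y)$ is a density point of a set on which $g$ is biLipschitz. Every blow-up of $g$ at such a point is a biLipschitz embedding $G \to W$. So $x$ is isolated in its fiber. Injective maps have degree $\pm 1$ and degree is stable under uniform convergence, which proves (1).

For (2), note that disjoint compact subsets of $U$ have essentially disjoint images. So almost every $y$ has at most one preimage in $U$. Also $|U \cap g^{-1}(B(y,r))| \leq Cr^N/\lambda$ for all $y$ and $r$. As $g$ is Lipschitz, all fibers in $U$ are therefore finite. Given $x \in U$, take a small open ball $B$ around $x$ with $g(x) \notin g(\partial B)$, and a connected open neighborhood $V$ of $g(x)$ that misses $g(\partial B)$. The set $V \cap g(B)$ has positive measure. By (1), it contains a point with exactly one preimage in $B$, of local degree $\pm 1$. Hence $g|_B$ has degree $\pm 1$ over $V$, and $V \subseteq g(B)$. Thus $g$ is open on $U$. Two points with the same image would now have disjoint neighborhoods whose images overlap in positive measure, which is impossible.
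\end{proof}

To use degrees we need a continuous extension of $f$. It need not be Lipschitz.

\begin{lemma} \label{l:extension}
There is a continuous $\tilde f : G \to H$ with $d(\tilde f(y),f(x)) \leq Cd(y,x)$ for all $y \in G$ and $x \in E$.
\end{lemma}

\begin{proof}
Take a Whitney cover of $G \setminus E$ by balls $B_i = B(y_i,\dist(y_i,E)/10)$ whose doubles have bounded overlap and are locally finite in $G \setminus E$. Let $\chi_i : G \to [0,1]$ be continuous, equal to 1 on $B_i$ and supported in $2B_i$. Let $p_i$ be the value of $f$ at a point of $E$ nearest to $y_i$. For $y \notin E$, compose the maps $q \mapsto p_i\delta_{1-\chi_i(y)}(p_i^{-1}q)$ in the order of their indices. All but boundedly many are the identity and at least one is constant. So the composition is constant, and we call its value $\tilde f(y)$. It depends continuously on $y$. The $i$th map does not increase the distance to $p_i$, and the relevant points $p_i$ are all within $Cd(y,x)$ of $f(x)$. This gives the estimate, and we put $\tilde f = f$ on $E$.
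\end{proof}

\begin{proposition} \label{p:weak-hyper}
For every $\eta > 0$ there are $\delta > 0$ and $A$, depending only on $G$, $H$ and $\eta$, and sets $S_k \subseteq E$ satisfying \eqref{e:packing}, such that $f$ is $(\eta,\delta)$-good at $(x,k)$ whenever $x \in E \setminus S_k$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.1]{hk}, $G$ has finitely many dyadic systems such that every ball of radius $r$ lies in a cube, from one of the systems, of diameter at most $Cr$. Here a dyadic system is a nested sequence of Borel partitions indexed by the integers, in which each cube $Q$ of generation $i$ lies between two concentric balls with radii comparable to $\ell(Q) = \tau^i$, for a fixed $\tau \in (0,1)$. Let $\cT$ be the family of all cubes with $\ell(Q) \leq 1$ that meet $E$.

Let $T$ range over a fixed basis of $\h_1$. Let $\Pi_T : H \to H/e^{\R T}$ be the quotient map and $\nu_T$ an $H$-invariant Radon measure on the quotient, viewed as an outer measure. Dilation by $r$ multiplies $\nu_T$ by $r^N$, so $\nu_T(\Pi_T(B(y,r))) \leq Cr^N$ for all $y \in H$. Define
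\begin{align*}
  a_T(Q) = \nu_T(\Pi_T \tilde f(Q))/|Q|.
\end{align*}
These ratios are unchanged by rescaling. By Lemma \ref{l:extension}, they are at most $C$ for the cubes of $\cT$ and their children. Let $Q'$ range over the children of $Q \in \cT$. Subadditivity gives $a_T(Q)|Q| \leq \sum_{Q'} a_T(Q')|Q'|$, and therefore
\begin{align*}
  \sum_{Q'} (a_T(Q') - a_T(Q))^2|Q'| \leq \sum_{Q'} a_T(Q')^2|Q'| - a_T(Q)^2|Q|.
\end{align*}
The right side telescopes, and its sum over $\cT$ is at most $C$. Call $Q \in \cT$ \emph{unstable} if $|a_T(Q') - a_T(Q)| > \epsilon$ for some child $Q'$ and some $T$. The measures of the unstable cubes add up to at most $C\epsilon^{-2}$.

Put $S_k = E$ if $r_k > \epsilon^2$. Otherwise, let $S_k$ consist of $S_k^\epsilon$ and of all $x \in E$ within $r_k/\epsilon$ of an unstable cube $Q$ with $\epsilon r_k \leq \ell(Q) \leq r_k/\epsilon$. By Lemma \ref{l:packing} and the last paragraph, \eqref{e:packing} holds with $A$ depending only on $G$, $H$ and $\epsilon$. We claim that these sets work, with $\delta = \epsilon$, when $\epsilon$ is small enough in terms of $\eta$.

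If not, take counterexamples with $\epsilon_n \to 0$. Lemma \ref{l:limit} gives a straight map $g$ with $\Hd^N_\infty(g(B(0,1))) \geq \eta$ that is not injective on $B(0,2)$. By Lemma \ref{l:in-hyperplane} it maps into a vertical hyperplane $W$. Choose $T$ in our basis with $e^T \notin W$. Then $\Pi_T$ identifies $W$ with $H/e^{\R T}$, and $\nu = \nu_T$ becomes a Haar measure of $W$. Let $h_n : G \to W$ be the rescaling of $\tilde f_n$ followed by $\Pi_T$. By Lemma \ref{l:extension}, $h_n \to g$ locally uniformly.

Choose rescaled cubes $Q_n \supseteq B(0,4)$ of bounded diameter, and pass to a subsequence so that $a_T(Q_n) \to \lambda$. Fix $i \geq 1$. For large $n$, the cube $Q_n$ and its descendants of the first $i$ generations come from cubes of $\cT$ that are not unstable. So their ratios tend to $\lambda$. If $U_n$ is a union of descendants of the $i$th generation, then subadditivity gives $\nu(h_n(U_n)) \leq \lambda|U_n| + o(1)$. The same holds for $Q_n \setminus U_n$, while $\nu(h_n(Q_n)) = \lambda|Q_n| + o(1)$. Hence
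\begin{align}
  \nu(h_n(U_n)) = \lambda|U_n| + o(1). \label{e:additive}
\end{align}

Let $S \subseteq B(0,3)$ be compact and $0 < r < 1/2$. Taking $i$ large, we can choose $U_n$ with $S(r) \subseteq U_n \subseteq S(2r)$. By Lemma \ref{l:degree}(1) and stability of degree, almost every point of $g(S)$ lies in $h_n(S(r))$ for all large $n$. So Fatou's lemma and \eqref{e:additive} give $\nu(g(S)) \leq \lambda|S(2r)|$. On the other hand, $h_n(U_n)$ eventually lies in any given neighborhood of $g(S(2r))$, so $\lambda|S| \leq \nu(g(S(2r)))$. Letting $r \to 0$, we get $\nu(g(S)) = \lambda|S|$. The case $S = B(0,1)$ shows that $\lambda > 0$. By Lemma \ref{l:degree}(2), $g$ is injective on $B(0,2)$, a contradiction.
\end{proof}

\section{Shortcuts and jets}
We now build the counterexample needed when (a) fails.

\begin{proposition} \label{p:counter}
If $\fc \not\subseteq \fk$, there are a graded group $H$ and a Lipschitz map $f : B(0,1) \to H$ with $\Hd^N(f(B(0,1))) > 0$ that is not biLipschitz on any set of positive measure.
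\end{proposition}

Choose $X \in \fc_w \setminus \fk$ with $w$ maximal. Then $[\g,X] \subseteq \fc \cap \fk$, so
\begin{align*}
  \fa = \R X + (\fc \cap \fk)
\end{align*}
is an abelian graded ideal. As $K$ acts trivially on $\fa$, the adjoint action induces an action of $\bar G$ on $\fa$, which we write as $x \cdot a$. The component $\fa_{t'} \to \fa_t$ of the action of $x$ is zero if $t < t'$, is the identity if $t = t'$, and has norm at most $C\|x\|^{t-t'}$ if $t > t'$.

We will glue pairs of cosets of $K$ that differ in the direction $X$, at all scales. If $X$ is not central, this direction cannot simply be divided out. We cancel it instead by a map $\beta$ from $\bar G$ to a space of polynomials. The Lipschitz bounds hold because $\bar G$ has no first layer, so smooth functions on it vary quadratically with distance.

Let $\Lambda \geq 1000$ be a large number and $\rho_j = \Lambda^{-j}$. In Sections \ref{s:twins} and \ref{s:jets} all points lie in $\bar G$, and constants $C$, including those in $O(\cdot)$, \emph{do not depend on $\Lambda$}. We take $\Lambda$ larger than finitely many such constants.

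\subsection{Twins} \label{s:twins}
Let $z_j = \exp(\rho_j^w X)$, with $X$ normalized so that $\|\bar z_j\| = 100\rho_j$. Then $\|\bar z_j^2\| = 2^{1/w} \cdot 100\rho_j$. Let $\cN_0$ be a maximal 1-separated subset of $\bar G$. Given $\cN_{j-1}$, the points $u$, $u\bar z_j$, $u\bar z_j^2$ with $u \in \cN_{j-1}$ are $\rho_j$-separated, and we extend them to a maximal $\rho_j$-separated set $\cN_j$. We call $u\bar z_j$ and $u\bar z_j^2$ the first and second \emph{twin} of a pair of generation $j$. They lie in $B(u,\rho_{j-1}/4)$ and not in $\cN_{j-1}$. Each point has at most one twin. Define
\begin{align*}
  D(x,y) = \min\Big\{ d(x,y),\ \inf_{(v,v')} \big( d(x,v) + d(v',y) \big) \Big\},
\end{align*}
where $(v,v')$ runs over all pairs of twins in either order. This function is symmetric and 1-Lipschitz in each variable. For all $x$ and $r > 0$,
\begin{align}
  \{y : D(x,y) < r\} \text{ can be covered by $C$ balls of radius $r$.} \label{e:D-balls}
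\end{align}
Indeed, pairs of a generation $j$ with $\rho_j \leq r$ only contribute points of $B(x,101r)$. The remaining twins form an $r$-separated set, so at most $C$ of them lie in $B(x,r)$.

By \eqref{e:D-balls} and greedy coloring, we can color each $\cN_j$ with $m_0 = m_0(\Lambda)$ colors so that twins have the same color, while any other two distinct points with $D(u,v) \leq 20\rho_{j-1}$ have different colors. In particular, distinct points of $\cN_j$ at distance less than $100\rho_j$ have different colors. Let $\R^m = \R^{m_0} \oplus \R^{m_0} \oplus \R^{m_0}$. For $v \in \cN_j$, let $e_j(v)$ be the basis vector given by the color of $v$ in the summand numbered $j \bmod 3$.

There is a nonnegative partition of unity $\{\psi_{j,v}\}_{v \in \cN_j}$ such that $\psi_{j,v}$ is supported in $B(v,2\rho_j)$, equals 1 on $B(v,\rho_j/4)$, and satisfies
\begin{align}
  |\psi_{j,v}(x) - \psi_{j,v}(y)| \leq Cd(x,y)^2/\rho_j^2. \label{e:quadratic}
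\end{align}
To get it, normalize the functions $b_v\prod_{u \neq v}(1-b'_u)$, where $b_v$ and $b'_v$ are translated and dilated copies of fixed smooth cutoffs, equal to 1 on $B(v,\rho_j)$ and $B(v,\rho_j/4)$ and supported in $B(v,2\rho_j)$ and $B(v,\rho_j/3)$, respectively. Estimate \eqref{e:quadratic} holds because $|\log z| \leq C\|z\|^2$ for $z$ in the unit ball of $\bar G$.

For a function $b$ whose domain contains $\cN_j$, put
\begin{align*}
  I_jb = \sum_{v \in \cN_j} b(v)\psi_{j,v}, \qquad [b] = \sup_{x \neq y} \frac{|b(x)-b(y)|}{d(x,y)^2}.
\end{align*}
Then $[I_jb] \leq C[b]$. For $d(x,y) \leq \rho_j$ this follows from \eqref{e:quadratic} after subtracting from $b$ its value at a nearby net point. For $d(x,y) > \rho_j$ it follows by convexity. Define
\begin{align*}
  \phi_{-1} = 0, \qquad \phi_j = I_j(\phi_{j-1} + \rho_je_j) : \bar G \to \R^m.
\end{align*}
We have $[\phi_j] \leq C([\phi_{j-1}] + \rho_j^{-1})$. As $\Lambda$ is large, induction gives
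\begin{align}
  [\phi_j] \leq C/\rho_j, \qquad |\phi_j - \phi_{j-1} - \rho_jI_je_j| \leq 4\rho_j^2[\phi_{j-1}] \leq C\rho_j/\Lambda. \label{e:phi-j}
\end{align}
Hence $\phi_j$ converges uniformly to a map $\phi$, and
\begin{align}
  |\phi - \phi_j| \leq 4\rho_{j+1}, \qquad |\phi(x) - \phi(y)| \leq C\rho_j \ \text{ if } d(x,y) \leq 20\rho_j. \label{e:phi}
\end{align}

\begin{lemma} \label{l:phi}
Twins have the same image under $\phi$. If $D(x,y) < 10$, then $D(x,y) \leq C\Lambda|\phi(x) - \phi(y)|$.
\end{lemma}

\begin{proof}
Let $v,v'$ be twins of generation $i$. They lie in a ball on which $\phi_{i-1}$ is constant. For $l \geq i$ we have $\phi_l(v) = \phi_{l-1}(v) + \rho_le_l(v)$, the same for $v'$, and $e_l(v) = e_l(v')$. So $\phi_l(v) = \phi_l(v')$ for all $l \geq i-1$.

Now suppose $10\rho_j \leq D(x,y) < 10\rho_{j-1}$, and let $\Pi$ be the projection to the summand numbered $j \bmod 3$. Then $\Pi\phi_{j-1} = I_{j-1}I_{j-2}\Pi\phi_{j-3}$ if $j \geq 3$, and $\Pi\phi_{j-1} = 0$ otherwise. So $[\Pi\phi_{j-1}] \leq C/\rho_{j-3}$. Either $d(x,y) \leq 11\rho_{j-1}$, or $d(x,v) + d(v',y) < 10\rho_{j-1}$ for twins $v,v'$ of generation at most $j$, at which $\phi_{j-1}$ takes the same value. In both cases
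\begin{align*}
  |\Pi\phi_{j-1}(x) - \Pi\phi_{j-1}(y)| \leq C\rho_{j-1}^2/\rho_{j-3} = C\rho_j/\Lambda.
\end{align*}
If $u,v \in \cN_j$ are within $2\rho_j$ of $x$ and $y$ respectively, then $0 < D(u,v) \leq 20\rho_{j-1}$, so their colors differ. Thus $I_je_j(x)$ and $I_je_j(y)$ are convex combinations of disjoint sets of at most $C$ basis vectors, and they are at distance at least $1/C$. By \eqref{e:phi-j} and \eqref{e:phi}, $|\Pi\phi(x) - \Pi\phi(y)| \geq \rho_j/C - C\rho_j/\Lambda$, which is enough.
\end{proof}

\subsection{Jets} \label{s:jets}
Let $\cJ$ be the space of polynomials $P : \R^m \to \fa$ such that, for each $t$, the $\fa_t$-component $P_t$ has degree less than $t$. It is invariant under translations of $\R^m$ and under the action of $\bar G$ on values. Put $\theta = \Lambda^{-s-1}$ and
\begin{align*}
  \|P\|_{x,r} = \max_{0 \leq i < t \leq s} \theta^t r^{i-t} \big| \nabla^i(x^{-1} \cdot P)_t(\phi(x)) \big|.
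\end{align*}
Derivatives are measured in the operator norm of multilinear maps, so the constants in the Leibniz rule and in Taylor's formula do not depend on $m$. The definition, Taylor's formula and \eqref{e:phi} give
\begin{align}
  \|P\|_{x,R} \leq \frac{r}{R}\|P\|_{x,r} \ \text{ if } r \leq R, \qquad \|P\|_{y,\rho_j} \leq C\|P\|_{x,\rho_j} \ \text{ if } d(x,y) \leq 20\rho_j. \label{e:norms}
\end{align}

\begin{lemma} \label{l:beta}
There is a map $\beta : \bar G \to \cJ$ such that
\begin{enumerate}[(1)]
\item $\|\beta(y) - \beta(x)\|_{x,\rho_j} \leq C$ whenever $j \geq 0$ and $d(x,y) \leq \rho_j$;
\item $\beta(v\bar z_j) = \beta(v) - \rho_j^w \, v \cdot X$ for every first twin $v$ of generation $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a smooth $\fa$-valued function defined near $\xi \in \R^m$. Let $T_{0,\xi}F \in \cJ$ be the polynomial whose $\fa_t$-component is the Taylor polynomial of $F_t$ of degree $t-1$ at $\xi$. For $x \in \bar G$, put $T_{x,\xi}F = x \cdot T_{0,\xi}(x^{-1} \cdot F)$. Each $T_{x,\xi}$ is linear and is the identity on $\cJ$.

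We set $\beta = 0$ on $\cN_0$. Suppose $\beta$ is defined on $\cN_j$, and let
\begin{align*}
  \omega_j = \sup\{ \|\beta(v) - \beta(u)\|_{u,\rho_j} : u,v \in \cN_j,\ d(u,v) \leq 10\rho_j \}.
\end{align*}
We will extend $\beta$ to $\cN_{j+1}$ and show that $\omega_{j+1} \leq C\omega_j/\Lambda + C$.

\emph{The extension.} Let $n_0 \leq C$ bound the number of points of $\cN_j$ in a ball of radius $10\rho_j$. Fix a smooth $\kappa : \R \to [0,1]$ that vanishes on $(-\infty,\frac{1}{4n_0}]$ and equals 1 on $[\frac{1}{2n_0},\infty)$. For $v \in \cN_j$ put
\begin{align*}
  \kappa_v(\xi) = \kappa\big( \rho_j^{-1} \langle \xi - \phi_{j-1}(v),e_j(v) \rangle \big), \qquad \xi \in \R^m.
\end{align*}
Let $B_x \subset \R^m$ be the open ball of radius $\rho_{j+1}$ around $\phi_j(x)$. If $d(x,v) \leq 10\rho_j$, then $\langle I_je_j(x),e_j(v) \rangle = \psi_{j,v}(x)$ by the choice of colors. So by \eqref{e:phi-j}, the argument of $\kappa$ above is $\psi_{j,v}(x) + O(1/\Lambda)$ for $\xi \in B_x$. For such $v$, it follows that $\kappa_v = 0$ on $B_x$ if $\psi_{j,v}(x) = 0$, and $\kappa_v = 1$ on $B_x$ if $\psi_{j,v}(x) \geq 1/n_0$. The latter happens for at least one $v$. We can thus define a smooth function $F_x : B_x \to \fa$ by
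\begin{align*}
  F_x(\xi) = \frac{\sum_v \kappa_v(\xi)\,\beta(v)(\xi)}{\sum_v \kappa_v(\xi)},
\end{align*}
where both sums run over $\cN_j \cap B(x,5\rho_j)$. The vanishing of the $\kappa_v$ has two consequences. First, $F_x = F_y$ on $B_x \cap B_y$ if $d(x,y) \leq \rho_j$. Second, $F_x = \beta(u)$ if $x$ is within $\rho_j/4$ of $u \in \cN_j$.

For $x \in \cN_{j+1}$ put $\tilde\beta(x) = T_{x,\phi_j(x)}F_x$. By the second consequence, $\tilde\beta$ extends $\beta$ and takes equal values at twins of generation $j+1$. We let $\beta = \tilde\beta$ on $\cN_{j+1}$, except that at each second twin $v' = v\bar z_{j+1}$ of generation $j+1$ we subtract the constant polynomial $\rho_{j+1}^w \, v \cdot X$. This gives (2). Since $v \cdot X = v' \cdot X$, the correction has $\|\cdot\|_{v',\rho_{j+1}}$-norm at most $C$.

\emph{The estimate.} Let $x,y \in \cN_{j+1}$ with $d(x,y) \leq 10\rho_{j+1}$, and let $u \in \cN_j$ be within $\rho_j$ of $x$. Put $F = x^{-1} \cdot (F_x - \beta(u))$. By \eqref{e:norms} and the Leibniz rule,
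\begin{align}
  |\nabla^iF_t| \leq C\omega_j\theta^{-t}\rho_j^{t-i} \quad \text{on } B_x, \qquad 0 \leq i \leq s. \label{e:F}
\end{align}
In particular,
\begin{align}
  \|\beta(x) - \beta(u)\|_{x,\rho_j} \leq C\omega_j + C. \label{e:parent}
\end{align}
Let $\xi = \phi_j(x)$, $\xi' = \phi_j(y)$ and $z = x^{-1}y$. By \eqref{e:phi-j} we have $|\xi - \xi'| \leq C\rho_{j+1}/\Lambda$. So $\xi' \in B_x$, and $F_x = F_y$ near $\xi'$. Therefore
\begin{align*}
  x^{-1} \cdot (\tilde\beta(y) - \tilde\beta(x)) = (T_{0,\xi'}F - T_{0,\xi}F) + (T_{z,\xi'}F - T_{0,\xi'}F).
\end{align*}
We bound the $i$th derivative at $\phi(x)$ of the $\fa_t$-component of each bracket, for $i < t$.

For the first bracket, this component is the polynomial
\begin{align*}
  \zeta \mapsto \frac{1}{(t-1)!} \int_0^1 \nabla^tF_t(\xi_\tau)[\xi' - \xi,\zeta - \xi_\tau,\dots,\zeta - \xi_\tau] \,d\tau, \qquad \xi_\tau = \xi + \tau(\xi' - \xi).
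\end{align*}
As $|\phi(x) - \xi_\tau| \leq 5\rho_{j+1}$, \eqref{e:F} gives the bound $C\omega_j\theta^{-t}\rho_{j+1}^{t-i}/\Lambda$.

In the second bracket the terms involving $F_t$ cancel, because $z$ acts unipotently. What remains is a sum of Taylor polynomials at $\xi'$ of components $F_{t'}$ with $t' < t$, composed with linear maps of norm at most $C\rho_j^{t-t'}$. By \eqref{e:F} we get the bound
\begin{align*}
  C\omega_j\theta^{1-t}\rho_j^{t-i} \leq C\theta\Lambda^s\omega_j\theta^{-t}\rho_{j+1}^{t-i} = C\omega_j\theta^{-t}\rho_{j+1}^{t-i}/\Lambda.
\end{align*}
Adding the corrections at second twins, we obtain $\omega_{j+1} \leq C\omega_j/\Lambda + C$. Since $\omega_0 = 0$ and $\Lambda$ is large, $\omega_j \leq C$ for all $j$.

\emph{Conclusion.} Let $x,y \in \cN_l$ with $d(x,y) \leq 2\rho_j$ and $l \geq j$. Choose $x_i \in \cN_i$ for $j \leq i \leq l$ with $x_l = x$ and $d(x_{i+1},x_i) \leq \rho_i$, and choose $y_i$ in the same way. By \eqref{e:parent} and \eqref{e:norms}, $\|\beta(x_{i+1}) - \beta(x_i)\|_{x,\rho_j} \leq C\rho_i/\rho_j$, and likewise for the $y_i$. Also $d(x_j,y_j) \leq 10\rho_j$. Summing gives $\|\beta(y) - \beta(x)\|_{x,\rho_j} \leq C$. In particular $\beta$ is uniformly continuous on bounded subsets of the dense set $\bigcup_l \cN_l$, and its continuous extension satisfies (1).
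\end{proof}

\begin{proof}[Proof of Proposition \ref{p:counter}]
Now $\Lambda$ is fixed, and constants may depend on it. Give weight $t-i \geq 1$ to the $\fa_t$-valued homogeneous polynomials of degree $i$ in $\cJ$, and weight 1 to $\R^m$. The law
\begin{align*}
  (P,x,\xi)(P',x',\xi') = \big( P + \Ad_xP'(\cdot - \xi),\ xx',\ \xi + \xi' \big)
\end{align*}
makes $\cJ \times G \times \R^m$ a graded group. As $\fa$ is an abelian ideal, $\Delta = \{(-a,e^a,0) : a \in \fa\}$ is a normal graded subgroup. Let $H$ be the quotient by $\Delta$, and define
\begin{align*}
  f : G \to H, \qquad f(x) = (\beta(\bar x),x,\phi(\bar x))\Delta.
\end{align*}
The element $f(x)^{-1}f(y)$ is represented by
\begin{align*}
  \Big( \Ad_x^{-1}\big(\beta(\bar y) - \beta(\bar x)\big)(\cdot + \phi(\bar x)),\ x^{-1}y,\ \phi(\bar y) - \phi(\bar x) \Big).
\end{align*}
If $d(x,y) \leq \rho_j$, this has homogeneous norm at most $C\rho_j$, by Lemma \ref{l:beta}(1) and \eqref{e:phi}. So $f$ is Lipschitz on $B(0,1)$.

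If $\bar x$ is a first twin of generation $j$, then $f(xz_j) = f(x)$. Indeed, by Lemmas \ref{l:phi} and \ref{l:beta}(2), the two representatives differ by right multiplication by $(-\rho_j^wX,z_j,0) \in \Delta$. Every point of $G$ is within $2\rho_{j-1}$ of such an $x$, and $\|z_j\|$ is a fixed multiple of $\rho_j$, at least $100\rho_j$. By Lemma \ref{l:no-pieces}, $f$ has no biLipschitz piece of positive measure.

It remains to bound the image from below. Let $S \subset H$ be closed with diameter at most $r$, and let $\Sigma = B(0,1) \cap f^{-1}(S)$. The projection $H \to \R^m$ is Lipschitz. So by Lemma \ref{l:phi} and \eqref{e:D-balls}, the image of $\Sigma$ in $\bar G$ has measure at most $Cr^{\bar N}$. For $k \in K$ we have $f(xk) = f(x)(0,k,0)\Delta$, and $k \mapsto (0,k,0)\Delta$ is an injective graded homomorphism. So $\Sigma$ meets each coset of $K$ in a set of diameter at most $Cr$. By Fubini's theorem, $|\Sigma| \leq Cr^{\bar N + N_K} = Cr^N$. Summing over a cover of the image gives $\Hd^N_\infty(f(B(0,1))) \geq |B(0,1)|/C > 0$.
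\end{proof}

\section{Proofs of the main theorems}
The last ingredient is a version of the coding argument of Jones \cite{jones}.

\begin{lemma} \label{l:coding}
Let $E \subseteq B(0,1)$ be compact and $f : E \to H$ be 1-Lipschitz. Suppose the sets $S_k \subseteq E$ satisfy \eqref{e:packing}, and that $f$ is $(\eta,\delta)$-good at $(x,k)$ whenever $x \in E \setminus S_k$. Then there are $M = M(G,A,\eta)$ compact sets $F_i \subseteq E$ such that $d(f(x),f(y)) \geq \delta\, d(x,y)$ on each of them, and $\Hd^N_\infty(f(E \setminus \bigcup_i F_i)) \leq C\eta$ with $C = C(G)$.
\end{lemma}

\begin{proof}
Let $Z_1$ be the set of $x \in E$ that satisfy \eqref{e:small-image} for some $k$. The Vitali covering lemma, applied to the corresponding balls $B(x,r_k/5)$, gives $\Hd^N_\infty(f(Z_1)) \leq C\eta$. Define
\begin{align*}
  b_k(x) = \sum_{i=0}^k \Big( 1 - \frac{\dist(x,S_i)}{8r_i} \Big)_+,
\end{align*}
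where a term is zero if $S_i$ is empty. By \eqref{e:doubling} and \eqref{e:packing}, $\int_G \sup_k b_k \leq CA$. Let $n = \lceil A/\eta \rceil$ and $Z_2 = \{x \in E : \sup_k b_k(x) > n\}$. Then $\Hd^N_\infty(f(Z_2)) \leq |Z_2| \leq C\eta$.

For each $k$, color a maximal $r_k/2$-separated subset of $G$ with $q = q(G)$ colors so that distinct points within $3r_k$ of each other have different colors. Let $\gamma_k(x)$ be the color of a nearest such point to $x$. Then $\gamma_k(x) \neq \gamma_k(y)$ whenever $r_k < d(x,y) \leq 2r_k$. To each $x \in E \setminus (Z_1 \cup Z_2)$ assign the code
\begin{align*}
  \big\{ (\lfloor 2b_k(x) \rfloor,\gamma_k(x)) : k \geq 0,\ x \in S_k \big\} \subseteq \{0,\dots,2n\} \times \{1,\dots,q\}.
\end{align*}
There are at most $M = 2^{(2n+1)q}$ codes.

Suppose $x$ and $y$ have the same code and $d(f(x),f(y)) < \delta\, d(x,y)$. Choose $k \geq 0$ with $r_k < d(x,y) \leq 2r_k$. Neither point is in $Z_1$, so both are in $S_k$. As the codes agree, there is $l$ with $y \in S_l$, $\gamma_l(y) = \gamma_k(x)$ and $|b_l(y) - b_k(x)| < 1/2$. Moreover
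\begin{align*}
  |b_k(x) - b_k(y)| \leq \sum_{i=0}^k \frac{2r_k}{8r_i} < \frac12,
\end{align*}
so $|b_l(y) - b_k(y)| < 1$. Since $y \in S_k \cap S_l$, this forces $l = k$. Then $\gamma_k(x) = \gamma_k(y)$, a contradiction. We take the $F_i$ to be the closures of the sets of points with a given code.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (a). After a translation and a dilation, we may suppose that $E \subseteq B(0,1)$ and $R = 1$. We may also suppose that $E$ is compact, since $f$ extends to its closure. Then (b) follows from Lemma \ref{l:packing}, Proposition \ref{p:weak-main} and Lemma \ref{l:coding} with $\eta = c_1\delta$.

Assume (b), and let $f$ be as in (c). After dilating the target, $f$ is 1-Lipschitz. Its image has positive content, so for small $\delta$ some $f(F_i)$ has positive content. This $F_i$ has positive measure, which proves (c).

Finally, if (a) fails, then (c) fails by Proposition \ref{p:counter} and Lemma \ref{l:embed}.
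\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyper}]
Reduce to compact $E \subseteq B(0,1)$ as above. Then apply Proposition \ref{p:weak-hyper} and Lemma \ref{l:coding}, with $\eta$ replaced by a small multiple of itself.
\end{proof}

\begin{remark}
The implication from (a) to (b) holds, with the same proof, for every graded target $H$. Our bounds on $M$ come from compactness and are not explicit. When $G$ violates (a), we have not determined the full class of targets for which the decomposition holds. Theorem \ref{t:hyper} and Proposition \ref{p:curve} show that, among homogeneous subgroups of a Carnot target, codimension one always suffices and codimension two does not.
\end{remark}

\end{document}
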